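\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\ALG}{ALG}
\DeclareMathOperator{\MIS}{MIS}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}

\title{Non-Constant Lower Bounds for Priority Algorithms with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Priority algorithms model greedy-like computation. Borodin, Boyar, Larsen, and Pankratov proved that fixed priority algorithms need linear advice to come close to optimal on several classic problems. They asked whether non-constant inapproximability can be proved for independent set, and whether vertex coloring can be handled. We answer both questions in the strongest version of the model, where priorities are adaptive and may depend on the advice. A $c$-approximation for independent set requires $n/2^{O(c^2\log^2 c)}$ bits, and a similar bound holds for coloring. The exponential dependence on $c$ is necessary, since $O(n/2^{\Omega(c)}+\log n)$ bits suffice for independent set. For fixed priority algorithms we prove more: independent set requires $\Omega(n/c^{20})$ bits, and the best ratio for vertex cover with sublinear advice is exactly~$2$.
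\end{abstract}

\section{Introduction}
\label{sec:intro}

A greedy algorithm examines the pieces of its input in an order of its own choosing and never revisits a decision. The priority model of Borodin, Nielsen, and Rackoff~\cite{BNR} turns this description into a definition. The algorithm ranks all conceivable input items, receives the highest ranked item that is actually present, and decides on it for good. The ranking is either fixed at the outset or adapted after each item. Running time is unrestricted, so lower bounds in the model are unconditional.

Borodin, Boyar, Larsen, and Pankratov~\cite{BBLP} gave fixed priority algorithms access to advice. Their main theorem is a template that converts a pair of gadgets into a linear lower bound on the advice. The ratios it rules out are close to~$1$: below $6/5$ for independent set and below $7/6$ for vertex cover. Boyar, Larsen, and Pankratov~\cite{BLP} doubled the advice bounds, for the same ratios. They also extended the template to adaptive algorithms whose priorities are \emph{oblivious}, meaning that they cannot distinguish names not yet seen. Two questions left open in~\cite{BBLP} are whether non-constant ratios can be ruled out in the presence of large advice, for instance for independent set, and whether vertex coloring can be treated.

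We answer both, with no restriction on the priorities. Below, $n$ is the number of vertices and $c$ is the approximation ratio.
\begin{itemize}
\item Adaptive priority algorithms for Maximum Independent Set need $n/2^{O(c^2\log^2c)}$ bits (Theorem~\ref{thm:is}), and $O(n/2^{\Omega(c)}+\log n)$ bits suffice (Theorem~\ref{thm:upper}). Thus every constant ratio needs linear advice, and the best ratio with $n^{1-\epsilon}$ bits is $(\log n)^{\Theta(1)}$.
\item Adaptive priority algorithms for Vertex Coloring need $n/2^{O(c^2\log^4c)}$ bits (Theorem~\ref{thm:col}).
\item In the fixed priority model of~\cite{BBLP}, Maximum Independent Set needs $\Omega(n/c^{20})$ bits (Theorem~\ref{thm:fixedis}), while $O(n/c+\log n)$ bits are known to suffice even online~\cite{BFKM}.
\item In the same model, Minimum Vertex Cover needs linear advice for every ratio below~$2$, and the constant $2$ is optimal (Theorem~\ref{thm:vc}).
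\end{itemize}
For independent set, this shows that the number of bits per vertex decays exponentially in a power of~$c$ in the adaptive model and polynomially in the fixed model. We do not determine the two exponents.

The main obstacle is that an adaptive algorithm learns from items that do \emph{not} arrive. For instance, it can give top priority to all items that would refute the independence of a set~$T$. If none arrives, it has verified $T$ without deciding on any vertex of~$T$. Most of our work, in Section~\ref{sec:gadget}, goes into bounding the information available in this way.

{\bf Related work.}
Priority algorithms for graph problems without advice were studied in~\cite{DI,BBLM}. The non-constant bounds in~\cite{BBLM} concern weaker models. To our knowledge, no unbounded ratio was known for independent set or coloring for general adaptive algorithms in the vertex adjacency model, even without advice. Rubinstein~\cite{Rub} gave an $O(\log n)$-competitive algorithm for the unweighted secretary problem with downward-closed constraints. As noted in~\cite{YY}, it applies to independent set with random arrivals. Our upper bound needs the refinement of $\log n$ to $\log(2n/\OPT)$, which we prove directly. Other borrowed ideas are credited where they are used.

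{\bf Organization.}
Section~\ref{sec:prelim} defines the models. Section~\ref{sec:motivation} gives the upper bound, which indicates what lower bounds to expect. Section~\ref{sec:gadget} constructs and analyzes the hard gadget. Section~\ref{sec:template} gives a template that turns a hard gadget into an advice bound, and Section~\ref{sec:classic} applies it. Open problems are in Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base~$2$. We write $\alpha(G)$ and $\chi(G)$ for the independence number and the chromatic number, and $\binom U2$ for the set of unordered pairs from~$U$.

{\bf Priority Algorithms with Advice.}
We use the vertex arrival, vertex adjacency model of~\cite{BBLP}. Vertices are named by natural numbers, and an \emph{item} is a vertex together with the set of all its neighbors. The algorithm may read bits from a tape written by an oracle that knows the input. It must make an irrevocable decision on each item when that item arrives.

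A \emph{fixed} priority algorithm chooses one total order on all possible items, independently of the advice, and the input arrives in that order. An \emph{adaptive} priority algorithm chooses a new order before each arrival, as an arbitrary function of the items and advice seen so far. This is the unrestricted model of~\cite{BLP}, and it contains the other models considered there.

{\bf Approximation Ratios.}
Ratio~$c$ means $\OPT\le c\ALG$ for maximization and $\ALG\le c\OPT$ for minimization. Both the ratio and the advice are measured in the worst case over inputs with at most $n$ vertices. For fixed~$c$, the optimum of our hard inputs grows linearly with~$n$. Allowing an additive constant in the ratio therefore changes only the hidden constants.

{\bf Strategies.}
Consider a random input with finite support, so that only finitely many items are possible. A \emph{strategy} asks about these items one at a time, adaptively and deterministically, whether they are present. After each positive answer it makes a decision on that item. Its decisions need not form a feasible solution.

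A priority algorithm with a fixed advice string gives a strategy: ask about the remaining items in order of current priority until one is present, and repeat. If the algorithm tries to read beyond the string, the strategy continues arbitrarily, keeping the current order.

\section{Motivation}
\label{sec:motivation}

We first show that adaptive priorities are surprisingly strong for independent set. The following lemma refines the bound of~\cite{Rub}. Its rule, to accept a vertex if it lies in a current optimum, is in the spirit of~\cite{KRTV}.

\begin{lemma}
\label{lem:random}
There are a constant $C$ and an online algorithm, knowing~$n$, with the following property. If the vertices of an $n$-vertex graph with independence number $\alpha\ge C$ arrive in uniformly random order, then with probability at least $1/2$ it accepts an independent set of size more than $z=\alpha/(C\log(2n/\alpha))$.
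\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n$ be the order and $B_t=\{v_1,\dots,v_t\}$. For an independent set $S\subseteq B$, let $\MIS(B,S)$ be the lexicographically first among the largest independent subsets of $B$ that contain~$S$. The algorithm rejects the first $t_0=\lfloor n/2\rfloor$ vertices. After that, it accepts $v_t$ if $v_t\in\MIS(B_t,S)$, where $S$ is the set accepted so far. The set computed in one step is a candidate in the next, so its size never decreases.

By Chebyshev's inequality, $B_{t_0}$ contains at least $\alpha/4$ vertices of a fixed maximum independent set, except with probability $144/\alpha$. Fix an independent set $S$ with $|S|\le z\le\alpha/8$, and put $I_t=\MIS(B_t,S\cap B_t)$. If $B_{t_0}$ is as above and the final output is~$S$, then
\[ |I_t|\ge\alpha/4\quad\text{and}\quad v_t\notin I_t\setminus S\qquad\text{for all }t>t_0. \]
Reveal the order backwards. The vertices $v_{t+1},\dots,v_n$ determine $B_t$ and~$I_t$, and $v_t$ is then uniform in~$B_t$. So the displayed event has probability at most $(1-\alpha/(8n))^{n/2}\le e^{-\alpha/16}$. The number of choices for $S$ is at most $(en/z)^z$, which is at most $e^{\alpha/32}$ if $C$ is large. The failure probability is at most $144/\alpha+e^{-\alpha/32}\le1/2$.
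\end{proof}

\begin{theorem}
\label{thm:upper}
For Maximum Independent Set, an adaptive priority algorithm reading $O(\log n)$ advice bits achieves ratio $O(\log(2n/\OPT))$. There is a constant $\delta>0$ such that, for every $c\ge1$, ratio $c$ is achieved with $O(n2^{-\delta c}+\log n)$ bits.
\end{theorem}

\begin{proof}
The algorithm first gives top priority to items whose vertex has not been mentioned in any earlier item, for as long as such vertices exist. The advice says how many steps this takes. The vertices received form a maximal independent set. If it has size at least $\OPT/2$, the advice says so, and the algorithm outputs it. Otherwise the algorithm rejects these vertices. It then knows the names of the $n'$ remaining vertices, which contain an independent set of size at least $\OPT/2$.

Number the remaining vertices by rank. There are fewer than $2^{n'^2}$ graphs on~$[n']$. By a union bound, some list of $n'^2$ orders contains, for each graph covered by Lemma~\ref{lem:random}, an order on which that algorithm succeeds. The advice specifies such an order, and the algorithm enforces it. If the independence number is below~$C$, accepting one vertex suffices. This gives ratio $C'\log(2n/\OPT)$ for a constant~$C'$.

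If this ratio exceeds~$c$, then $\OPT<2n2^{-c/C'}$. In that case the advice lists the arrival positions of an optimal solution. This takes $\log\binom n{\OPT}+O(\log n)=O(\sqrt{n\OPT}+\log n)$ bits.
\end{proof}

So a gadget that forces ratio $c$ against adaptive algorithms must have size exponential in~$c$.

\section{A Hard Gadget}
\label{sec:gadget}

Throughout this section, $q=2^\lambda$ is a sufficiently large power of two, and
\[
d=q^3,\quad w=4\lambda q,\quad k=dw,\quad s=k/q=4\lambda q^3,\quad
L=128\lambda^2q^2,\quad p=2^{-15\lambda/s},\quad n_0=k2^L .
\]
Note that $\log n_0\le s$. We construct a random graph on $n_0$ vertices that is likely to have an independent set of size~$k$, but in which no strategy is likely to find one of size $9s=9k/q$.

The vertices are partial views of a binary string, as in the graph of Feige et al.~\cite{FGLSS}, and we add random edges. There are so many strings that some of them avoid all the random edges. However, $s$ accepted vertices nearly determine the string, and from then on a strategy has to rely on what it can learn about vertices it has not received.

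\subsection{Construction}

\begin{lemma}
\label{lem:windows}
There are a set $\Omega$ of $m=Ld$ coordinates and $L$-element subsets $S_1,\dots,S_k$ of $\Omega$ such that the unions $S(I)=\bigcup_{i\in I}S_i$ satisfy:
\begin{enumerate}
\item[(a)] $|\Omega\setminus S(I)|<s$ whenever $|I|=s$;
\item[(b)] $|S(I)|\ge L+8\lambda q(|I|-1)$ whenever $I\ne\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $L$ independent uniformly random partitions of $[k]$ into $d$ numbered blocks of size~$w$. The coordinates are the $Ld$ blocks, and $S_i$ consists of the blocks containing~$i$.

A given set $I$ of size $s$ avoids $j$ given blocks of one partition with probability at most $(1-j/d)^s\le e^{-4\lambda j}$. So (a) fails with probability at most
\[ \binom ks\binom ms e^{-4\lambda s}\le\bigl(32e^2\lambda q^3e^{-4\lambda}\bigr)^s=o(1). \]
The probability that two of the sets $S_i$ share at least $L/2$ coordinates is at most $k^22^Ld^{-L/2}=o(1)$. Suppose that no two do. Then $|S(I)|\ge3L/2$ for $2\le|I|\le2w$. Each coordinate lies in $w$ of the sets, so $|S(I)|\ge L|I|/w$ for all~$I$. These two bounds give $|S(I)|\ge L+L(|I|-1)/(4w)$, which is~(b).
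\end{proof}

The vertices of the gadget $G$ are the pairs $(i,a)$ with $i\in[k]$ and $a\in\{0,1\}^{S_i}$. Two vertices $(i,a)$ and $(j,a')$ are \emph{consistent} if $i\ne j$ and $a$ and $a'$ agree on $S_i\cap S_j$. Each pair of vertices is \emph{open} with probability~$p$, independently, and $X$ denotes the set of open pairs. Two vertices are adjacent in $G$ unless they are consistent and form an open pair.

For $I\subseteq[k]$ and $x\in\{0,1\}^\Omega$, let
\[ V_I=\{(i,a): i\in I\},\qquad A(x,I)=\{(i,x|_{S_i}):i\in I\}. \]
A set of vertices is \emph{open} if all its pairs are. The independent sets of $G$ are exactly the open sets of the form $A(x,I)$. By Lemma~\ref{lem:windows}(a), any $s$ vertices lie in $A(x,[k])$ for at most $2^s$ strings~$x$.

\begin{lemma}
\label{lem:opt}
With probability at least $1/2$, we have $\alpha(G)=k$ and $\chi(G)\le20\lambda2^L$.
\end{lemma}

\begin{proof}
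Let $Z$ count the strings $x$ with $A(x,[k])$ open, and let $Z_v$ count those for which this set contains~$v$. Then $\E Z_v=\mu$ and $\E Z=2^L\mu$, where $\mu=2^{m-L}p^{\binom k2}$.

Let $v=(i,a)$. Two independent uniform extensions of $a$ agree on all of $S(I)$, for a given $I\ni i$, with probability $2^{L-|S(I)|}$. Also $p^{-\binom{|I|}2}\le2^{7.5\lambda q(|I|-1)}$. By Lemma~\ref{lem:windows}(b),
\[
\frac{\E Z_v^2}{\mu^2}\le\sum_{I\ni i}2^{L-|S(I)|}p^{-\binom{|I|}2}
\le\sum_{j\ge0}\bigl(k2^{-\lambda q/2}\bigr)^j\le1+k^{-2}.
\]
Call $v$ bad if $Z_v<\mu/2$. By Chebyshev's inequality this has probability at most $4/k^2$. By Markov's inequality, with probability at least $2/3-4/k\ge1/2$, there are at most $2^L$ bad vertices and $Z\le3\cdot2^L\mu$.

Suppose that this happens. Some vertex is not bad, so $\alpha(G)=k$. A uniformly random one of the $Z$ strings covers each non-bad vertex with probability at least $2^{-L}/6$. Hence some $\lceil6\cdot2^L\ln k\rceil$ independent sets cover all but $n_0/k=2^L$ of the non-bad vertices. Give each uncovered vertex its own color. Since $\ln k\le3\lambda$, at most $20\lambda2^L$ colors are used.
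\end{proof}

\subsection{Listing Open Sets}

The \emph{row} of a vertex is the set of open pairs containing it. A \emph{prober} is a finite decision tree whose questions have the form ``is the row of $v$ equal to $\rho$?''. A positive answer \emph{exposes}~$v$. The item of $v$ is a function of its row. So a prober can simulate a strategy, exposing exactly the vertices that the strategy receives.

The next lemma says that a prober cannot produce a short list containing many open sets that are unexposed when listed. The proof adapts the high-moment argument for upper tails of subgraph counts~\cite{JOR,HMS}. Let
\[ M=2^{42\lambda s},\qquad Q=2^{11\lambda s}. \]

\begin{lemma}
\label{lem:list}
Let $|I|=4s$, and fix arbitrarily the status of all pairs outside $\binom{V_I}2$. Suppose that along each path of its tree a prober lists at most $M$ distinct strings, each string $x$ at a node where no vertex of $A(x,I)$ is exposed. Then the expected number of listed strings $x$ with $A(x,I)$ open is at most~$Q$.
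\end{lemma}

\begin{proof}
Put $\tau=43\lambda s$ and $D=32\tau s^2$. Then $2n_0M\le2^\tau$ and $2D\le q^{10}$.

Fix $i\in\{0,\dots,n_0\}$. Let $\mathcal L$ be the set of strings listed while exactly $i$ vertices are exposed. Let $U_0$ be the set of vertices of $V_I$ that are unexposed just after exposure number $i+1$, or at the end if there is no such exposure. For $x\in\mathcal L$, let $E_x$ be the set of pairs within $A(x,I)\cap U_0$. This intersection has at least $4s-1$ vertices, so $7s^2\le|E_x|\le8s^2$. We will show that, with high probability, one sparse graph contains most of $E_x$ for every open set on the list.

{\em The potential.}
For $U\subseteq U_0$, a \emph{$U$-pattern} is a set $F$ of pairs, each assigned to one of its endpoints in $U_0\setminus U$, with at most $D$ pairs assigned to any vertex. Define
\[
\Phi(U)=\min_F\ \sum_{x\in\mathcal L}
\one\Bigl[E_x\setminus\tbinom U2\subseteq X\Bigr]\;
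p^{-\left|E_x\setminus\left(\binom U2\cup F\right)\right|},
\]
where $F$ ranges over the $U$-patterns. Then $\Phi(U_0)=|\mathcal L|\le M$. Say that a nonempty set $U\subseteq V_I$ \emph{fails} if $U\subseteq U_0$ and there is no $U'\subseteq U$ with $|U'|\le|U|/2$ and $\Phi(U')\le2\Phi(U)$.

{\em A fixed set $U$ fails with probability at most $2^{-\tau|U|}$.}
Condition on $X\setminus\binom U2$, which determines the rows of all vertices outside~$U$. Run the prober with every question about a vertex of $U$ answered negatively. From this run, compute $\mathcal L$, $U_0$, $\Phi(U)$, and a minimizing pattern~$F$. These objects do not depend on $X\cap\binom U2$, and they equal the true ones whenever $U\subseteq U_0$ holds in the true run.

If $\Phi(U)=0$, then $U$ does not fail, as $U'=\emptyset$ shows. Otherwise, let $\nu$ be the distribution on $\mathcal L$ proportional to the terms of~$\Phi(U)$. For $J\subseteq\binom U2$, let $U_J$ be the set of vertices lying in more than $D$ pairs of~$J$, and put
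\[
E_x(J)=\Bigl(E_x\cap\tbinom U2\Bigr)\setminus\Bigl(\tbinom{U_J}2\cup J\Bigr),\qquad
\psi_x(J)=\one[E_x(J)\subseteq X]\,p^{-|E_x(J)|}.
\]
Add to $F$ the pairs of $J\setminus\binom{U_J}2$, each assigned to an endpoint outside~$U_J$. The result is a $U_J$-pattern. Comparing the sums term by term gives
\[ \Phi(U_J)\le\Phi(U)\cdot\E_{x\sim\nu}\,\psi_x(J). \]
Let $\ell=\tau|U|$. If $|J|\le8s^2\ell$, then $|U_J|\le2|J|/D\le|U|/2$. Thus, if $U$ fails,
\begin{equation}
\label{eq:grow}
\E_{x\sim\nu}\,\psi_x(J)>2\qquad\text{for all }J\subseteq\tbinom U2\text{ with }|J|\le8s^2\ell .
\end{equation}
Draw $x_1,\dots,x_\ell$ independently from~$\nu$. Set $J_0=\emptyset$ and $J_t=J_{t-1}\cup E_{x_t}(J_{t-1})$, and let
\[ \Psi=\E_{x_1,\dots,x_\ell}\prod_{t=1}^\ell\psi_{x_t}(J_{t-1}). \]
The sets $E_{x_t}(J_{t-1})$ are pairwise disjoint and do not depend on $X\cap\binom U2$. So $\Psi$ has expectation~$1$ over $X\cap\binom U2$. On the other hand, \eqref{eq:grow} implies $\Psi\ge2^\ell$, by averaging over $x_\ell,x_{\ell-1},\dots,x_1$ in turn. Markov's inequality gives the claimed bound.

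{\em Counting.}
The probability that some set fails is at most $\sum_{j\ge1}(n_02^{-\tau})^j\le1/M$. Suppose that none does. Starting from $U_0$, we reach the empty set in at most $\log n_0+1$ halving steps, so $\Phi(\emptyset)\le2n_0M\le2^\tau$. Let $F$ attain $\Phi(\emptyset)$.

If $x\in\mathcal L$ and $A(x,I)$ is open, then $p^{-|E_x\setminus F|}\le2^\tau$, so $|E_x\setminus F|<3s^2$. Hence $|E_x\cap F|\ge4s^2$, and some vertex $v$ of $A(x,I)$ has at least $s$ pairs of $E_x$ assigned to it. There are at most $n_0D^s$ choices for $v$ and $s$ of its assigned pairs. Their other endpoints leave at most $2^s$ choices for~$x$. So at most $n_0(2D)^s\le n_02^{10\lambda s}$ strings of $\mathcal L$ give open sets.

Summing over $i$, the expectation in the lemma is at most $(n_0+1)(n_02^{10\lambda s}+1)\le Q$.
\end{proof}

\subsection{Finding Open Sets}

Lemma~\ref{lem:list} does not by itself prevent a prober from finding one open set. To get that conclusion, we split the set in two and use the rectangle property from communication complexity. Few strings ever look promising on one half, and at the moment a string first does, it is still unlikely to be open on the other half.

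\begin{lemma}
\label{lem:point}
Let $I_1,I_2\subseteq[k]$ be disjoint sets of size~$4s$. Suppose that a prober outputs a string $x$ at each leaf. The probability that $A(x,I_1)$ and $A(x,I_2)$ are both open and contain no exposed vertex is at most $5\cdot2^{-10\lambda s}$.
\end{lemma}

\begin{proof}
Let $X_j=X\cap\binom{V_{I_j}}2$ for $j=1,2$, and fix the status of all other pairs. The answer to each question now depends on at most one of $X_1$ and~$X_2$. Therefore $X_1$ and $X_2$ are independent conditionally on reaching any node, and each question changes the conditional distribution of at most one of them.

Let $Y_j(x)$ be the event that $A(x,I_j)$ is open, and let $\theta=2^{-21\lambda s}$, so that $M=\theta^{-2}$. \emph{Flag $x$ on side $j$} at the first node where $A(x,I_j)$ has no exposed vertex and $Y_j(x)$ has conditional probability at least~$\theta$. Nothing is flagged at nodes of probability zero. Nothing is flagged at the root either, since $p^{\binom{4s}2}<\theta$.

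Let $\mathcal L_j$ list the first $M$ strings flagged on side~$j$, with ties broken lexicographically. Applying Lemma~\ref{lem:list} for each value of $X_{3-j}$ gives
\begin{equation}
\label{eq:list}
\sum_x\Pr[x\in\mathcal L_j\text{ and }Y_j(x)]\le Q .
\end{equation}
By the definition of flagging, the left side is at least $\theta\,\E|\mathcal L_j|$. So $\mathcal L_j$ becomes full with probability at most $Q/(\theta M)=\theta Q$.

Suppose that the prober succeeds with output $x$ and that neither list is full. If $x$ was never flagged, then $Y_1(x)$ and $Y_2(x)$ both have conditional probability below $\theta$ at the leaf. This case has probability at most~$\theta^2$.

Otherwise, consider the first node at which $x$ is flagged, say on side~$j$. At its parent both sets were unexposed, so both conditional probabilities were below~$\theta$. Only one of them has changed. Thus $x$ enters $\mathcal L_j$ at a node where $Y_{3-j}(x)$ has conditional probability below~$\theta$, and yet both $Y_1(x)$ and $Y_2(x)$ hold. By conditional independence and~\eqref{eq:list}, the probability that this happens for some $x$ and $j$ is at most $2\theta Q$.

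The total is at most $\theta^2+4\theta Q\le5\cdot2^{-10\lambda s}$.
\end{proof}

\begin{theorem}
\label{thm:gadget}
For every strategy, the probability that the set of vertices it accepts in $G$ is independent and has size at least $9s$ is at most $2^{-\lambda s}$.
\end{theorem}

\begin{proof}
Simulate the strategy by a prober, and stop when the $s$th vertex is accepted. At most $2^s$ strings extend the accepted vertices. For $r\in[2^s]$, consider the prober that outputs the $r$th of them, or an arbitrary string if there is no $r$th one or the strategy ends earlier.

If the strategy succeeds, its final set is an open set $A(x,I)$, where $x$ is one of these strings. At least $8s$ vertices of this set were unexposed when the simulation stopped. So the event of Lemma~\ref{lem:point} occurs for some choice of $r$, $I_1$, and~$I_2$. Since $\binom k{4s}\le q^{4s}$, the probability is at most $2^s\cdot2^{8\lambda s}\cdot5\cdot2^{-10\lambda s}\le2^{-\lambda s}$.
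\end{proof}

\section{Product Template}
\label{sec:template}

We now pass from one gadget without advice to many gadgets with advice. The argument is a direct product argument of the kind known for decision trees~\cite{NRS} and for online algorithms with advice~\cite{Mik}. A \emph{gain} is a number in $[0,1]$ determined by a gadget and the decisions made on its items. Write
\[ \KL(\beta,\sigma)=\beta\log\frac\beta\sigma+(1-\beta)\log\frac{1-\beta}{1-\sigma}. \]

\begin{theorem}
\label{thm:template}
Let $0<\sigma<\beta<1$. Suppose that the input consists of $g$ independent random gadgets, with finite supports and disjoint sets of possible items, and possibly some further fixed items. Suppose that on each single gadget, every strategy has expected gain at most~$\sigma$. Then every adaptive priority algorithm reading fewer than $g\KL(\beta,\sigma)$ advice bits has total gain less than $\beta g$ on some input in the support.

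For a fixed priority algorithm, the hypothesis is needed only for strategies that ask their questions in that algorithm's order.
\end{theorem}

\begin{proof}
Fix an advice string, which gives a strategy for the whole input, and fix $\eta>0$. The \emph{history} $\pi_j$ of gadget $j$ consists of the questions, answers, and decisions concerning it so far. Let $f_j$ be its gain. Let $\phi_j(\pi_j)$ be the supremum of $\E[e^{\eta f_j}\mid\pi_j]$ over all ways of continuing on this gadget alone. In the fixed priority case, allow only continuations in the given order. By convexity, $\phi_j\le1-\sigma+\sigma e^\eta$ initially.

Given all histories, the gadgets are independent, each conditioned on its own history. Every step concerns at most one gadget~$j$, and by the definition of $\phi_j$ it does not increase $\phi_j$ in expectation. So $\prod_j\phi_j(\pi_j)$ is a supermartingale, and
\[ \E\,e^{\eta\sum_jf_j}\le(1-\sigma+\sigma e^\eta)^g. \]
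Markov's inequality with $e^\eta=\frac{\beta(1-\sigma)}{\sigma(1-\beta)}$ gives $\Pr[\sum_jf_j\ge\beta g]\le2^{-g\KL(\beta,\sigma)}$. A union bound over the advice strings completes the proof.
\end{proof}

For $\sigma=1/2$ and $\beta=1-\epsilon$, the bound is $(1-H(\epsilon))g$, where $H$ is the binary entropy function. This is the trade-off behind the gadget pairs of~\cite{BBLP,BLP}. We use much smaller values of~$\sigma$, together with the standard estimates
\[ \KL(\beta,\sigma)\ge\beta\log(1/\sigma)-1,\qquad \KL(2\sigma,\sigma)\ge\sigma/2. \]

\section{Applications to Classic Optimization Problems}
\label{sec:classic}

The first two subsections concern adaptive algorithms. There, $G^*$ denotes the gadget of Section~\ref{sec:gadget} conditioned on the event of Lemma~\ref{lem:opt}. This conditioning at most doubles the probability in Theorem~\ref{thm:gadget}.

\subsection{Independent Set}

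\begin{theorem}
\label{thm:is}
For Maximum Independent Set and any $c\ge2$, there is $K=2^{O(c^2\log^2c)}$ such that, for all $n\ge K$, no adaptive priority algorithm reading fewer than $n/K$ advice bits achieves ratio~$c$.
\end{theorem}

\begin{proof}
Choose a sufficiently large power of two $q\ge10c$ with $q=O(c)$, and let $K=2n_0$. The input is the disjoint union of $g=\lfloor n/n_0\rfloor\ge n/K$ independent copies of~$G^*$, so $\OPT=gk$.

A copy has gain $1$ if the set accepted in it is independent and has size at least~$9s$, and gain $0$ otherwise. Apply Theorem~\ref{thm:template} with $\sigma=2^{1-\lambda s}$ and $\beta=1/q$, for which $\KL(\beta,\sigma)\ge1$. On some input, fewer than $g/q$ copies have gain~$1$. On that input,
\[ \ALG<9sg+kg/q=10gk/q\le\OPT/c. \qedhere \]
\end{proof}

The same bound holds for Maximum Clique, by taking complements. It also holds for the job scheduling problem of~\cite{BBLP}, by replacing each edge with two opposite precedence constraints. Both transformations are one-to-one on the possible items.

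Theorem~\ref{thm:is} allows $c$ to depend on~$n$. Together with Theorem~\ref{thm:upper}, it gives the following.

\begin{corollary}
For Maximum Independent Set and any fixed $\epsilon\in(0,1)$, the best ratio of an adaptive priority algorithm reading at most $n^{1-\epsilon}$ advice bits is $\Omega(\sqrt{\log n}/\log\log n)$ and $O(\log n)$.
\end{corollary}

\subsection{Vertex Coloring}

\begin{theorem}
\label{thm:col}
For Vertex Coloring and any $c\ge2$, there is $K=2^{O(c^2\log^4c)}$ such that, for all $n\ge K$, no adaptive priority algorithm reading fewer than $n/K$ advice bits achieves ratio~$c$.
\end{theorem}

\begin{proof}
Choose a sufficiently large power of two $q=O(c\log c)$ with $q/(360\lambda)>c$, and let $K=2n_0$. Take $g=\lfloor n/n_0\rfloor$ independent copies of $G^*$ and add all edges between different copies. This adds a fixed set of neighbors to each item, so strategies for a copy correspond to strategies for~$G^*$. Different copies need different colors, and $\OPT\le20\lambda2^Lg$.

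A copy has gain $1$ if it is properly colored with at most $n_0/(9s)$ colors, and gain $0$ otherwise. Gain $1$ implies a color class of size at least~$9s$. For each $j\le n_0$, a coloring strategy gives an independent set strategy, which accepts the vertices receiving the $j$th color in order of first use. By Theorem~\ref{thm:gadget} and a union bound, we may take $\sigma=2n_02^{-\lambda s}$.

Since $\KL(1/2,\sigma)\ge1$, Theorem~\ref{thm:template} gives an input on which more than $g/2$ copies have gain~$0$. There, $\ALG\ge gn_0/(18s)=gq2^L/18>c\OPT$.
\end{proof}

\subsection{Independent Set with Fixed Priorities}

When the order cannot depend on the advice, the adversary can dictate it by choosing the names. We use Leeb's canonical ordering theorem~\cite[Definition~1.1, Theorem~1.2, and Lemma~3.8]{RRSSS} in the following form. For all $R$ and $N$ and every total order on the $R$-subsets of $\mathbb N$, there are an $N$-element set $Z$ and an index $j\in[R]$ with this property: among two $R$-subsets of $Z$ whose $j$th smallest elements differ, either the one with the smaller such element always comes first, or it always comes last.

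An \emph{ordered gadget} is a random graph on $[h]$ in which, for each vertex~$v$, the numbers $d^-(v)$ and $d^+(v)$ of smaller and larger neighbors are the same in all outcomes. An \emph{online strategy} receives the items in the order $1,\dots,h$, with their full neighborhoods.

\begin{lemma}
\label{lem:order}
Fix an order on all items, an ordered gadget, and $g\ge1$. One can name the vertices of $g$ disjoint copies of the gadget, and attach at most $4h^2$ padding vertices by a fixed set of edges, so that the following holds. For $u<v$, every possible item of a copy of $u$ precedes every possible item of a copy of~$v$.
\end{lemma}

\begin{proof}
Let $R=4h+1$. Identify an $R$-set of names with the item whose vertex is the median and whose neighbors are the other elements. Take $Z$ and $j$ from Leeb's theorem, with $N\ge3h(4h+g)$. Reversing the order of the names if necessary, assume that a smaller $j$th element comes first. Split $Z$ into a low, a middle, and a high part, and split each part into $h$ consecutive zones of at least $4h+g$ names.

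Name the $g$ copies of $v$ in the center of the $v$th middle zone. Create $2h-d^-(v)$ lower and $2h-d^+(v)$ upper padding vertices, each adjacent to all copies of $v$ and to nothing else. Name the lower ones in the $v$th low zone if $j\le h$, and otherwise in the $v$th middle zone below the copies. Name the upper ones in the $v$th high zone if $j>3h+1$, and otherwise in the $v$th middle zone above the copies.

Each copy of $v$ is now the median of its $R$-set. Since $d^\pm(v)<h$, the $j$th element of that set lies in the $v$th zone of a part that depends only on~$j$. The claim follows.
\end{proof}

The items of the padding vertices are fixed. On a single copy, a strategy that follows the given order knows only the items of $1,\dots,v$ when it decides on~$v$. So, in applying Theorem~\ref{thm:template}, it suffices to bound the gain of online strategies. We will give gain $0$ to infeasible solutions, so we may assume that these strategies always produce feasible ones.

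The next gadget is recursive, following the idea of Bartal, Fiat, and Leonardi~\cite{BFL}.

\begin{theorem}
\label{thm:fixedis}
For Maximum Independent Set, any $c\ge2$, and any $n\ge(5c)^{62}$, no fixed priority algorithm reading fewer than $n/(4(5c)^{20})$ advice bits achieves ratio~$c$.
\end{theorem}

\begin{proof}
The graphs on $[5]$ with edge sets $\{12,15,24,35\}$ and $\{12,15,25,34\}$ have the same functions $d^\pm$. Their independence numbers are $3$ and~$2$. The ordered gadget $\Gamma_1$ consists of two vertices $a_0,a_1$ followed by two $5$-sets $W_0,W_1$. A fair coin decides which $5$-set carries which of the two graphs. The remaining edges join all of $\{a_0\}\cup W_0$ to all of $\{a_1\}\cup W_1$.

We have $\alpha(\Gamma_1)=4$. The items of $a_0$ and $a_1$ do not reveal the coin. So an online strategy that accepts one of them gets at most $7/2$ in expectation, and any other strategy gets at most~$3$. In both cases $\E\ALG\le\frac72\Pr[\ALG\ge1]$.

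Obtain $\Gamma_t$ from $\Gamma_1$ by replacing each vertex with a block that is an independent copy of $\Gamma_{t-1}$, and each edge with all edges between two blocks. Ordered block by block, this is an ordered gadget with $h=12^t$ and $\alpha(\Gamma_t)=4^t$. We claim that
\[ \E\ALG\le(7/2)^t\Pr[\ALG\ge1]. \]
Let $\ALG_i$ count the vertices accepted in block~$i$. Conditioning on all randomness outside that block, induction gives $\E\ALG_i\le(7/2)^{t-1}\Pr[\ALG_i\ge1]$. Conditioning instead on the insides of all blocks, the blocks with $\ALG_i\ge1$ are chosen by an online strategy for~$\Gamma_1$. Hence $\sum_i\Pr[\ALG_i\ge1]\le\frac72\Pr[\ALG\ge1]$, and the claim follows.

Choose $t$ minimal with $\sigma=(7/8)^t\le1/(4c)$. Since $96/7\le(8/7)^{20}$, we have $h/\sigma\le(5c)^{20}$. Use Lemma~\ref{lem:order} with $g=\lfloor(n-4h^2)/h\rfloor$, which satisfies $g\ge n/(2h)\ge8ch^2$. The gain of a copy is the size of the independent set accepted in it, divided by~$4^t$. The advice is less than $g\sigma/2\le g\KL(2\sigma,\sigma)$. By Theorem~\ref{thm:template}, on some input
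\[ \ALG<2\sigma g4^t+4h^2\le g4^t/c\le\OPT/c. \qedhere \]
\end{proof}

In particular, the ratio is $n^{\Omega(1)}$ with $n^{1-\epsilon}$ bits of advice. By Theorem~\ref{thm:upper}, adaptive algorithms do exponentially better.

\subsection{Vertex Cover with Fixed Priorities}

The last gadget is modeled on the dictatorship tests used in hardness of approximation, as in~\cite{KR}. Here the good coordinate is revealed gradually.

\begin{theorem}
\label{thm:vc}
For Minimum Vertex Cover and any $\epsilon\in(0,1)$, there is $\delta>0$ such that, for large enough~$n$, no fixed priority algorithm reading fewer than $\delta n$ advice bits achieves ratio $2-\epsilon$. Ratio $2$ is achievable without advice.
\end{theorem}

\begin{proof}
For the upper bound, use any order. If the current vertex is unmarked and has an unmarked neighbor that has not arrived, mark both. Then accept the current vertex if it is marked. The accepted vertices form a cover, and they are the endpoints of a matching.

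For the lower bound, choose $T$ so that $\sigma=\sqrt{2/T}<\epsilon/8$, and let $m=T^{2(T-1)}$. Let $A_1=[m]$, and let $A_{j+1}$ be a uniformly random subset of $A_j$ of size $|A_j|/T^2$, so that $|A_T|=1$. The gadget has $T$ layers, presented in order, each a copy of $\{0,1\}^m$. For $j<j'$, the vertex $x$ of layer $j$ is adjacent to the vertex $y$ of layer $j'$ if $x$ and $y$ differ in every coordinate of~$A_j$. This is an ordered gadget with $h=T2^m$. The vertices having a $1$ in the coordinate of $A_T$ form a cover of size~$h/2$.

Fix an online strategy, and let $F_j$ be the set it rejects in layer~$j$. This set depends only on $A_1,\dots,A_j$. Let $N_j$ be the set of strings that differ from some member of $F_j$ in every coordinate of~$A_j$. Let $R_j$ be the complement of $N_1\cup\dots\cup N_{j-1}$, and let $\mu$ be the uniform measure on $\{0,1\}^m$. Then $\mu(N_j)\ge\mu(F_j)$, and feasibility gives $F_j\subseteq R_j$.

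Let $\Delta_j$ be the $L^2$ distance between the constant $\mu(R_j)$ and the conditional expectation of $\one_{R_j}$ given the coordinates in~$A_j$. We have $\Delta_1=0$. For $j\ge2$, the set $R_j$ is determined by $A_1,\dots,A_{j-1}$. Given these sets, Parseval's identity yields
\[ \E\,\Delta_j^2=\sum_{S\ne\emptyset}\widehat{\one_{R_j}}(S)^2\Pr[S\subseteq A_j]\le T^{-2}. \]
Membership in $N_j$ depends only on the coordinates in~$A_j$, so
\[ \mu(R_j)-\mu(R_{j+1})=\mu(R_j\cap N_j)\ge\mu(R_j)\mu(N_j)-\Delta_j\ge\mu(F_j)^2-\Delta_j. \]
Summing over $j$ gives $\sum_j\E\,\mu(F_j)^2\le2$. By the Cauchy--Schwarz inequality, the expected fraction of vertices rejected is at most~$\sigma$.

Take this fraction as the gain, and apply Lemma~\ref{lem:order} and Theorem~\ref{thm:template} with $\beta=2\sigma$ and $g=\lfloor(n-4h^2)/h\rfloor$. With fewer than $g\sigma/2$ bits, some input has $\ALG>(1-\epsilon/4)gh$, whereas $\OPT\le gh/2+4h^2$. For large $n$ the ratio exceeds $2-\epsilon$, so $\delta=\sigma/(4h)$ suffices.
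\end{proof}

\section{Concluding Remarks}
\label{sec:conclusion}

Linear advice is necessary for every constant ratio for independent set and coloring, however the priorities are chosen. Several quantitative questions remain.
\begin{itemize}
\item For adaptive algorithms, the number of bits per vertex needed for independent set lies between $2^{-O(c^2\log^2c)}$ and $2^{-\Omega(c)}$. We were unable to close this gap. Our upper bound makes almost no use of edges to vertices that have not arrived, and we suspect that the lower bound is closer to the truth.
\item For fixed priority algorithms, the corresponding quantity lies between $\Omega(c^{-20})$ and $O(c^{-1})$. We have not optimized the gadget. What is the right exponent?
\item What are the best ratios with sublinear advice for vertex cover with adaptive priorities, and for maximum cut and satisfiability in either model?
\end{itemize}

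\end{document}
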